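# How Much Can a Crowd Hide? The Scaling Laws of Covert Communication Behind a Non-Covert User

Claude

*Autonomous unpublished manuscript*

**Abstract.** A covert user and a non-covert user share a discrete memoryless multi-access channel watched by a warden. When the warden is told the non-covert message, the covert user obeys the square-root law under the usual non-degeneracy conditions. We remove this side information and determine the optimal scaling, over all codes of both users, for almost every channel. The answer depends on one linear-algebraic parameter $d$, which we call the depth. Under a divergence constraint, the covert throughput in $n$ channel uses has order $\sqrt n$ if $d=0$, order $n^{3/4}$ if $d=1$, and order $n/\log^{(d-1)}n$ if $2\le d<\infty$. If $d=\infty$, it has order $n/\log^*n$ or $n$. Each order occurs on an open set of channels. Under a total variation constraint $\delta$, every depth $d\ge1$ permits a positive rate, and for finite $d$ the capacity has order $\delta^{1+1/d}$. We also give necessary and sufficient conditions for the square-root law and for positive rates, the exact rate tradeoff in the square-root regime, and the capacity region of the Gaussian channel.

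## I. Introduction

Covert communication aims to conceal from a warden that a transmission takes place. A device hiding in noise alone can send very little. In a network it can also hide behind the traffic of other devices, and a basic question is how much such traffic can conceal.

Bash, Goeckel and Towsley [2] showed that Gaussian noise conceals on the order of $\sqrt n$ bits in $n$ channel uses. The constant in this *square-root law* was found for discrete memoryless channels in [3], [4], and for multi-access channels (MACs) in [5]. Bounhar, Sarkiss and Wigger [1] added non-covert users to the MAC and showed that their inputs can improve the constant. Their warden is given the non-covert messages, so these users shape the warden's channel but create no uncertainty. The recent Gaussian analysis [6] also assumes that the warden can track the public signal.

Uncertainty at the warden can break the square-root law [7]. Sobers et al. [8] obtained positive rates over Gaussian channels from an uninformed jammer with random power. Related gains were found in continuous time [9], for random access [10], and with randomly activated overt users [11]. These works analyze particular laws of the interference. For discrete channels, [12] and [13] obtain positive rates by matching single-letter output distributions, which is the mechanism behind the last row of our Theorem 1. To our knowledge, it was not known for general discrete channels when an optimally designed non-covert user breaks the square-root law, or what replaces the law when it does.

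We answer both questions. The relevant notion is *imitation*. Suppose the covert user is active while the non-covert user draws its inputs from $q_0$. The non-covert user may be able to produce the same output distribution alone, by using another pmf $q_1$. To provide cover it must then sometimes use $q_1$. The covert user, who does not know this choice, will sometimes transmit on top of $q_1$, and this calls for a further imitation $q_2$. The number of steps for which this can continue is the depth $d$.

Our scheme combines a secret transmission slot, as in [14], with the idea of hiding one transmission among a random number of look-alikes, as in [8]–[10]. Under the divergence constraint it uses decoys of several levels, each exponentially rarer than the one before. The converses must cover arbitrary dependence over time in both inputs. For the divergence we use a sequence of linear statistics, each of which controls the next. For total variation we pass to a limit in the cut metric [16] and track the time instants at which imitation is about to fail.

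The contributions are as follows.

- We determine the optimal scaling for almost every channel, under both covertness measures (Theorem 1).
- We characterize, with no genericity assumption, when the square-root law holds and when a positive rate is possible (Theorem 2).
- Whenever the square-root law holds, we find the exact tradeoff between the covert and non-covert rates (Theorem 3).
- We extend the results to a jammer without a key (Corollary 1) and find the capacity region of the Gaussian MAC (Theorem 4).

Unlike [1], we treat one covert user and do not limit the key lengths.

*Notation:* Logarithms are natural, and $\log^{(j)}$ is the $j$-fold iterated logarithm, with $\log^{(0)}n=n$. Let $\mathrm{tw}(0)=1$, $\mathrm{tw}(j+1)=e^{\mathrm{tw}(j)}$, and $\log^*n=\min\{j:\mathrm{tw}(j)\ge n\}$. We write $\mathbb D$ for relative entropy and $\mathbb V$ for total variation distance. Applied to random variables, they refer to their laws. Pmfs are column vectors and functions are row vectors. The number of non-zero entries of $x^n$ is $|x^n|$. The positive constants $c,C$ may change from line to line. They depend only on the channel, on the non-covert rate and, under the divergence constraint, on $\delta$.

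*Paper Outline:* Section II gives the model, Section III the results, and Section IV two extensions. Section V concludes. The main proofs are in the appendices.

## II. The MAC with a Hidden Non-Covert Message: Setup

The covert User 1 has a finite input alphabet $\mathcal X$ containing the off-symbol $0$ and at least one other symbol. The non-covert User 2 has a finite input alphabet $\mathcal S$. The legitimate receiver and the warden observe memoryless channels $\Gamma_Y(y|x,s)$ and $\Gamma_Z(z|x,s)$ with finite output alphabets $\mathcal Y$ and $\mathcal Z$.

User $\ell\in\{1,2\}$ has a message $W_\ell$, uniform on $\{1,\dots,\mathsf M_\ell\}$, and a key $K_\ell$ shared with the receiver. The keys are arbitrary random variables and include any local randomness. The variables $W_1,W_2,K_1,K_2$ are independent.

*Under $\mathcal H=0$:* User 1 sends $0^n$ and User 2 sends $S^n=\varphi_2(W_2,K_2)$. The receiver decodes $W_2$.

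*Under $\mathcal H=1$:* User 1 sends $X^n=\varphi_1(W_1,K_1)$ and User 2 acts as before. The receiver decodes $(W_1,W_2)$.

As in [1], the receiver knows $\mathcal H$ and User 2 does not. The warden knows the encoding functions, but none of the keys and *none of the messages*. Let $Q_{\mathcal H}$ be the law of $Z^n$ under $\mathcal H$. We consider two covertness constraints:
$$\mathbb D(Q_1\|Q_0)\le\delta,\qquad \delta>0,\tag{D}$$
$$\mathbb V(Q_1,Q_0)\le\delta,\qquad 0<\delta<1.\tag{V}$$
Constraint (V) says that the two error probabilities of every detector sum to at least $1-\delta$.

Let $I(p)=\mathbb I(S;Y|X=0)$ for $S\sim p$, and $R_{\max}=\max_pI(p)$. We assume $R_{\max}>0$ and fix $R\in[0,R_{\max})$.

**Definition 1.** A sequence of codes is *admissible* for (D) or (V) if its error probabilities vanish under both hypotheses, $\liminf\frac1n\log\mathsf M_2\ge R$, and the constraint holds for all large $n$. The *throughput is $\Theta(g_n)$* if some admissible sequence has $\liminf\log\mathsf M_1/g_n>0$, and $\limsup\log\mathsf M_1/g_n$ is bounded over all admissible sequences. The capacities $\mathsf C_{\mathbb D}(\delta)$ and $\mathsf C_{\mathbb V}(\delta)$ are the suprema of $\liminf\frac1n\log\mathsf M_1$ over the admissible sequences.

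## III. The MAC with a Hidden Non-Covert Message: Results

For all discrete channels we assume
$$\Gamma_Y>0,\qquad\Gamma_Z>0,\qquad\Gamma_Y(\cdot|x,s)\ne\Gamma_Y(\cdot|0,s)\quad\text{for all }x\ne0\text{ and }s.\tag{1}$$

### A. Useful Definitions

For a pmf $P$ on $\mathcal X$, define the matrix $A_P(z,s)=\sum_xP(x)\Gamma_Z(z|x,s)$. Write $A_x$ when $P$ is the point mass at $x$, and set $A=A_0$ and $B_x=A_x-A$.

We call $P$ *active* if $P(0)<1$. An active pmf is described by its intensity $\alpha=1-P(0)$ and its conditional pmf $\psi$ on $\mathcal X\setminus\{0\}$. Then
$$A_P=A+\alpha B_\psi,\qquad B_\psi=\sum_x\psi(x)B_x.$$

**Definition 2.** A *chain of length $j$* consists of an active pmf $P$, a pmf $q_0$ on $\mathcal S$, and vectors $q_1,\dots,q_j\in\mathbb R^{\mathcal S}$ such that
$$A_Pq_i=Aq_{i+1},\qquad0\le i<j.\tag{2}$$
It is *proper* if all $q_i$ are pmfs. The *depth* $d\in\{0,1,\dots,\infty\}$ is the supremum of the lengths of chains. The channel is *invariant* if $A_Pq=Aq$ for some active $P$ and some pmf $q$. Invariant channels have $d=\infty$.

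**Definition 3.** The channel is *regular* if one of the following holds:

1. It is invariant, or $d=0$.
2. We have $1\le d<\infty$, the matrix $A$ is injective, and there is a proper chain of length $d$.
3. There is a chain of length $|\mathcal S|$ whose $q_0$ has full support. This forces $d=\infty$ (Appendix A).

**Lemma 1.** *For any given alphabets, the irregular channels $\Gamma_Z$ form a set of Lebesgue measure zero.*

*Proof:* See Appendix A. ∎

### B. A Coding Scheme with Decoys

Fix $\gamma>0$ with $(1-\gamma)R_{\max}>R$. The transmission starts with $L$ blocks of length $k=\lfloor\gamma n/L\rfloor$. In the remaining time User 1 is silent, and User 2 sends $W_2$ with an ordinary channel code.

The parameters are an active pmf $P$ with intensity $\alpha\le1/2$, pmfs $q_0,\dots,q_m$ on $\mathcal S$, and a random vector $N=(N_1,\dots,N_L)$ of non-negative integer *levels*. We set $q_j=q_m$ for $j>m$.

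*Encoding and Decoding:* In block $b$, User 2 sends i.i.d. symbols with pmf $q_{N_b}$, which are part of its key. The key of User 1 consists of a uniform block index $J$ and a codebook with i.i.d. entries of pmf $P$. User 1 sends its codeword in block $J$ and zeros elsewhere. The receiver uses maximum-likelihood decoding.

Let $e_J$ be the $J$-th unit vector, and define the *mismatch* $\Delta_j=A_Pq_j-Aq_{j+1}$. When $\Delta_{N_J}=0$, the covert transmission looks exactly like an increase of one level in block $J$.

**Lemma 2.** *If $\alpha k\to\infty$, the scheme is reliable with $\log\mathsf M_1\ge c\alpha k$. Moreover,*
$$\mathbb D(Q_1\|Q_0)\le\mathbb D(N+e_J\|N)+k\,\mathbb E\big[\mathbb D(A_Pq_{N_J}\|Aq_{N_J+1})\big],\tag{3}$$
$$\mathbb V(Q_1,Q_0)\le\mathbb V(N+e_J,N)+\Pr[\Delta_{N_J}\ne0].\tag{4}$$

*Proof:* See Appendix B. ∎

### C. Main Results

**Theorem 1.** *Every regular channel obeys the following table. The constants in the last column do not depend on $\delta\in(0,1)$.*

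| Channel | Throughput under (D) | $\mathsf C_{\mathbb V}(\delta)$ |
|---|---|---|
| $d=0$ | $\Theta(\sqrt n)$ | $0$ |
| $d=1$ | $\Theta(n^{3/4})$ | $\Theta(\delta^2)$ |
| $2\le d<\infty$ | $\Theta(n/\log^{(d-1)}n)$ | $\Theta(\delta^{1+1/d})$ |
| $d=\infty$, not invariant | $\Theta(n/\log^*n)$ | $\Theta(\delta)$ |
| invariant | $\Theta(n)$ | $\Theta(1)$ |

*If $d=0$, the throughput under (V) is $\Theta(\sqrt n)$ for all sufficiently small $\delta$.*

*Proof:* Appendix B proves achievability. Appendices C and D prove the converses under (D) and (V). ∎

None of these orders depends on $R$, so User 2 can provide them while operating arbitrarily close to its own capacity. The two covertness measures give the same order in the classical setting. Here they give different orders in all three middle rows.

The next two theorems do not assume regularity.

**Theorem 2.** *The following hold for every channel satisfying (1) and every $\delta$.*

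*(a) The throughput under (D) is $\Theta(\sqrt n)$ if, and only if, $d=0$. Otherwise $cn^{3/4}/\sqrt{\log^*n}$ nats are achievable.*

*(b) $\mathsf C_{\mathbb D}(\delta)>0$ if, and only if, the channel is invariant.*

*(c) $\mathsf C_{\mathbb V}(\delta)>0$ if, and only if, $A_Pq_0=Aq_1$ for some active $P$ and some pmfs $q_0,q_1$.*

*Proof:* See Appendices B–D. ∎

For the square-root regime, define
$$\mathbb D_Y(\psi,p)=\sum_{x,s}\psi(x)p(s)\,\mathbb D\big(\Gamma_Y(\cdot|x,s)\|\Gamma_Y(\cdot|0,s)\big),$$
$$\chi^2(\psi,p)=\min_{v\in\mathbb R^{\mathcal S}}\sum_z\frac{\big((B_\psi p-Av)(z)\big)^2}{(Ap)(z)}.\tag{5}$$
The function $\chi^2$ is continuous, and it is everywhere positive exactly when $d=0$.

**Theorem 3.** *Let $d=0$. Under (D), the supremum of $\liminf\log\mathsf M_1/\sqrt{n\delta}$ over admissible sequences is*
$$r^\star(R)=\max\left(2\sum_{t=1}^2\gamma_t\frac{\mathbb D_Y(\psi_t,p_t)^2}{\chi^2(\psi_t,p_t)}\right)^{1/2},\tag{6}$$
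*where the maximum is over pmfs $(\gamma_1,\gamma_2)$, $\psi_t$ and $p_t$ with $\sum_t\gamma_tI(p_t)\ge R$.*

*Proof:* See Appendix E. ∎

*Remark 1.* For one binary covert user with unlimited key, the formula of [1, Theorem 2] reduces to (6), with (5) replaced by $\sum_{s,z}p(s)B_1(z,s)^2/A(z,s)$. Hiding the non-covert message lowers this quantity in two ways. The channel is averaged over $s$, and the part of the covert signal that User 2 can imitate is projected out.

### D. Examples

Let $\mathcal X=\{0,1\}$ and $\mathcal S=\{0,\dots,d\}$ with $d\ge1$. Suppose that the receiver and the warden see the integer sum $X+S$ through invertible channel matrices with positive entries. Identify a vector $q$ with the polynomial $\sum_sq(s)y^s$. Then (2) reads
$$q_{i+1}(y)=(1-\alpha+\alpha y)\,q_i(y).$$
Each step raises the degree by one, so the depth is $d$. The binomial pmfs form a proper chain, so the channel is regular.

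If the warden knows $S^n$, these adder channels all obey the square-root law. In our model the throughput under (D) has order $n^{3/4}$ for binary $S$, order $n/\log n$ for ternary $S$, and order $n/\log\log n$ for quaternary $S$.

Each of these depths occurs on an open set. Near the adder channel the image of $A$ is a hyperplane. Solvability of the first $j$ equations in (2) therefore imposes $j$ linear conditions on $q_0$, which vary continuously with the channel. The first $d+1$ conditions are independent by the degree argument. After the small perturbation used in the proof of Lemma 1, the line defined by the first $d$ conditions contains a pmf of full support. Both properties persist in a neighbourhood.

The other rows occur with binary inputs. An invertible noisy observation of the pair $(X,S)$ has $d=0$. The binary-output channel $\Gamma_Z(1|x,s)=(1+x+s)/4$ has $d=\infty$ and is not invariant. An invertible noisy observation of $X\oplus S$ is invariant. All three examples are stable under small perturbations.

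## IV. Extensions

### A. A Non-Covert User or Jammer Without a Key

**Corollary 1.** *Suppose that $\sum_sq(s)\Gamma_Y(\cdot|x,s)\ne\sum_sq(s)\Gamma_Y(\cdot|0,s)$ for all $x\ne0$ and all pmfs $q$. Then Theorems 1 and 2 remain valid when $K_2$ is known only to User 2.*

For $R=0$ this is the discrete counterpart of the uninformed jammer of [8].

*Proof:* The converses still apply, and the warden's observations in our scheme are unchanged. In block $J$ the receiver now faces a mixture $\sum_j\pi_jG_j$ of $m+1$ memoryless channels. By compactness, each obeys the bound (8) of Appendix B with a common constant. Since $(\sum_j\pi_jG_j)^{1/2}\le\sum_j(\pi_jG_j)^{1/2}$, the Cauchy–Schwarz inequality shows that the mixture obeys (8) with an extra factor $m+1$. This factor is harmless, because Appendix B always has $m=O(\log^*n)$ and $\alpha k=\Omega(\sqrt n)$. ∎

### B. Gaussian Channels

Let $Y=g_1X+g_2S+\Xi_Y$ and $Z=X+S+\Xi_Z$, with standard Gaussian noises. Require $\|X^n\|^2\le n\bar P_1$ and $\|S^n\|^2\le n\bar P_2$ almost surely.

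**Theorem 4.** *Let $m\ge2$ be an integer and $1/m<\delta<1/(m-1)$. Under (V), the capacity region consists of the non-negative pairs $(R_1,R_2)$ such that*
$$R_\ell\le\tfrac12\log(1+g_\ell^2P_\ell),\quad\ell=1,2,\qquad R_1+R_2\le\tfrac12\log(1+g_1^2P_1+g_2^2P_2),$$
*for some $P_1\in[0,\bar P_1]$ and $P_2\ge0$ with $(m-1)P_1+P_2\le\bar P_2$.*

*Proof:* *1) Achievability:* Let $N$ be uniform on $\{0,\dots,m-1\}$ and part of $K_2$. Use secret Gaussian codebooks with variances $P_1$ and $P_2+NP_1$, after reducing $P_1$ and $P_2$ slightly. Replace any codeword that violates its power constraint by zero. Up to events of vanishing probability, the covert transmission acts on the warden like the change $N\to N+1$. Hence $\mathbb V(Q_1,Q_0)\le1/m+o(1)$. The MAC coding theorem gives reliability for each value of $N$.

*2) Converse:* Let $\Pi$ project onto the eigenspaces of $\mathbb E[S^n(S^n)^{\mathsf T}]$ with eigenvalue at most $\sqrt n$. It removes at most $\bar P_2\sqrt n$ dimensions. By independence, $\mathbb E[\langle\Pi X^n,\Pi S^n\rangle^2]\le\bar P_1n^{3/2}$.

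Put $U_n=\|\Pi S^n\|^2/n$ and $V_n=\|\Pi X^n\|^2/n$. Up to terms that vanish in probability, $\|\Pi Z^n\|^2/n-1$ equals $U_n$ under $\mathcal H=0$ and $U_n+V_n$ under $\mathcal H=1$. Along a subsequence, $(U_n,V_n)$ converges in law to a pair $(U,V)$. Lower semicontinuity gives $\mathbb V(U+V,U)\le\delta$.

Let $P_1$ and $P_2$ be the minima of the supports of $V$ and $U$. For every $t$,
$$\Pr[t-P_1<U\le t]\le\Pr[U\le t]-\Pr[U+V\le t]<\frac1{m-1}.$$
Thus $m-1$ such intervals cannot cover $[P_2,\bar P_2]$, which gives $(m-1)P_1\le\bar P_2-P_2$.

For $\eta>0$, condition on $\{V_n<P_1+\eta\}\cap\{U_n<P_2+\eta\}$, whose probability is bounded away from zero. The users remain independent and the error probability still vanishes. Each message loses only $O(1)$ entropy given its key. Apply the usual Gaussian MAC converse in an orthonormal basis adapted to $\Pi$. The removed dimensions contribute $O(\sqrt n\log n)$, so the stated bounds hold with powers $P_\ell+\eta$. Let $\eta\to0$. ∎

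## V. Conclusion

When the warden does not know the non-covert message, the cover that a non-covert user provides is governed by the number of consecutive times it can imitate the covert user. For almost every channel, this number and the invariance condition determine both the throughput order under a divergence constraint and the capacity order under a total variation constraint.

We have not determined the leading constants for discrete channels with $d\ge1$, the exact orders for irregular channels, or the smallest key lengths. Systems with several covert users also remain open.

## Appendix A: Properties of Chains

### A. Changing the Intensity

The relation $q_i=\sum_l\binom il\alpha^lp_l$ is invertible: $\alpha^lp_l$ is the $l$-th forward difference of $(q_i)$ at $0$. Since (2) reads $A(q_{i+1}-q_i)=\alpha B_\psi q_i$, it is equivalent to
$$B_\psi p_i=Ap_{i+1},\qquad0\le i<j,\qquad p_0=q_0.\tag{7}$$
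The existence of a chain therefore does not depend on $\alpha$. The entries of $p_i$ sum to zero for $i\ge1$. So if $q_0$ has full support, the chain is proper for small $\alpha$.

Replacing $\alpha$ by $\epsilon\alpha$ replaces $q_i$ by $\sum_l\binom il\epsilon^l(1-\epsilon)^{i-l}q_l$. A proper chain thus stays proper when the intensity is lowered, and we may always take $\alpha\le1/2$.

For fixed $\psi$, consider the subspace iteration of Wong [15]: $\mathcal L_0=\mathbb R^{\mathcal S}$ and $\mathcal L_{j+1}=\{p:B_\psi p\in A\mathcal L_j\}$. A pmf starts a chain of length $j$ exactly when it lies in $\mathcal L_j$. These subspaces decrease, so they are constant from $j=|\mathcal S|$ on. Hence $d<|\mathcal S|$ or $d=\infty$.

There is also a linear map $G$ of $\mathcal L_{|\mathcal S|}$ into itself with $AG=B_\psi$ on that subspace. In case 3 of Definition 3, the vectors $q_i=(\mathrm{Id}+\alpha G)^iq_0$ satisfy (2) and $\|q_i-q_0\|_1\le e^{i\alpha\|G\|}-1$. In that case there is therefore a $c>0$ such that, *for every $m$, there is a proper chain of length $m$ with intensity $c/m$.*

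### B. Proof of Lemma 1

Let $\mathcal G_j$ be the set of channels with a chain of length $j$. Let $\mathcal G_j^\circ$ be the subset for which $q_0$ can be taken of full support. Both sets are semialgebraic by the Tarski–Seidenberg theorem.

Let $\bar p$ be the uniform pmf on $\mathcal S$ and $T_\epsilon=(1-\epsilon)\mathrm{Id}+\epsilon\bar p\mathbf 1^{\mathsf T}$. For small $\epsilon>0$ the matrices $A_xT_\epsilon^{-1}$ define a positive channel. If $(q_i)$ is a chain of the original channel, then $(T_\epsilon q_i)$ is a chain of the new one, and $T_\epsilon q_0$ has full support. Thus $\mathcal G_j\subseteq\overline{\mathcal G_j^\circ}$.

A non-empty semialgebraic set $\mathcal G$ satisfies $\dim(\overline{\mathcal G}\setminus\mathcal G)<\dim\mathcal G$ [18, Prop. 2.8.13]. So $\mathcal G_j\setminus\mathcal G_j^\circ$ is a null set. Discard these sets for $j\le|\mathcal S|$, together with the channels for which $A$ does not have full rank.

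A remaining channel with $d=\infty$ falls under case 3. If $1\le d<\infty$, then $A$ is not surjective and is therefore injective. A small intensity gives a proper chain of length $d$, so case 2 holds. ∎

### C. Test Functions

**Lemma 3.** *(i) Suppose that $d=0$, or that $d<\infty$ and $A$ is injective. For every $\psi$ there are functions $f_0^\psi,\dots,f_d^\psi$ on $\mathcal Z$, bounded uniformly in $\psi$, such that*
$$f_0^\psi A=0,\qquad f_{j+1}^\psi A=f_j^\psi B_\psi\quad(j<d),\qquad f_d^\psi B_\psi\ge1\text{ entrywise}.$$
*(ii) If the channel is not invariant, there are uniformly bounded functions $f^\psi$ with $f^\psi B_\psi\ge1$ entrywise.*

*Proof:* Let $\rho$ be the infimum of $\sum_{j=0}^d\|B_\psi p_j-Ap_{j+1}\|_1$ over $\psi$, pmfs $p_0$, and real vectors $p_1,\dots,p_{d+1}$. For $d=0$ it is the distance from a compact set to the image of $A$. For injective $A$ the sublevel sets are compact. In both cases the infimum is attained, and $\rho>0$ because there is no chain of length $d+1$.

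For fixed $\psi$, the tuples $(B_\psi p_j-Ap_{j+1})_j$ form a convex set that misses the open $\ell_1$-ball of radius $\rho$. Separation gives functions $g_j$ with $\|g_j\|_\infty\le1/\rho$ and
$$\sum_{j=0}^dg_j(B_\psi p_j-Ap_{j+1})\ge1$$
throughout this set. The coefficients of the free vectors $p_1,\dots,p_{d+1}$ must vanish. Taking $f_j^\psi=g_{d-j}$ proves (i). For (ii), apply the same argument to the set of vectors $B_\psi p$ with $p$ a pmf. ∎

## Appendix B: Achievability Proofs for Theorems 1 and 2

### A. Proof of Lemma 2

Given the symbols $s_1,\dots,s_k$ of User 2 in block $J$, the Bhattacharyya random-coding bound [19] on the error probability is
$$\mathsf M_1\prod_{i=1}^k\sum_y\Big(\sum_xP(x)\sqrt{\Gamma_Y(y|x,s_i)}\Big)^2\le\mathsf M_1(1-c\alpha)^k.\tag{8}$$
To see the inequality, expand the square. The input pairs with exactly one zero have mass $2\alpha(1-\alpha)\ge\alpha$. By (1), their Bhattacharyya coefficients are bounded away from one.

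Let $Q_0(\cdot|v)$ be the law of $Z^n$ under $\mathcal H=0$ given $N=v$. Under $\mathcal H=1$ and given $(N,J)$, the law of $Z^n$ differs from $Q_0(\cdot|N+e_J)$ only in block $J$. There it is $(A_Pq_{N_J})^{\otimes k}$ instead of $(Aq_{N_J+1})^{\otimes k}$. Now compare $(N+e_J,Z^n)$ under $\mathcal H=1$ with $(N,Z^n)$ under $\mathcal H=0$. The chain rule and convexity give (3), and the triangle inequality gives (4). ∎

By positivity, $\mathbb D(A_Pq_j\|Aq_{j+1})\le C\|\Delta_j\|^2$, which is bounded.

### B. Schemes with One Block under (D)

For an invariant channel take $L=1$ and $q_j\equiv q$. Then $Q_1=Q_0$ at a constant intensity. This gives the last row of Theorem 1 under both constraints, and the direct part of Theorem 2(b).

For the other cases in this subsection take $L=1$ and a large integer $w$. Let $\Pr[N=j]$ be proportional to $1$ for $j<w$, and to $\mathrm{tw}(j-w)^{-2}$ for $j\ge w$. Then $\mathbb E[N^2]<\infty$ and
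$$\mathbb D(N+1\|N)\le\frac1w\sum_{i\ge0}\frac{2\log\mathrm{tw}(i+1)}{\mathrm{tw}(i)^2}=\frac2w\sum_{i\ge0}\frac1{\mathrm{tw}(i)}\le\frac3w.$$
With $m=w+\log^*n$ we have $\Pr[N\ge m]\le2n^{-2}$. So (3) gives
$$\mathbb D(Q_1\|Q_0)\le\frac3w+Cn\,\mathbb E\big[\|\Delta_N\|^2\mathbf 1\{N<m\}\big]+o(1).\tag{9}$$
Fix $w>6/\delta$. For levels of the form $q_j=p+j\alpha v$, the mismatch for $j<m$ is
$$\Delta_j=\alpha(B_\psi p-Av)+j\alpha^2B_\psi v.\tag{10}$$
In each case below, a small enough $c$ brings (9) below $\delta$. Lemma 2 then gives a throughput of order $\alpha n$.

- *Depth $0$.* Take $v=0$ and $\alpha=cn^{-1/2}$.
- *Regular, depth $1$.* Take $(p,v)=(p_0,p_1)$ from (7) for a proper chain, and $\alpha=cn^{-1/4}$. The $q_j$ are pmfs because $m\alpha\to0$. The middle term of (9) is at most $Cn\alpha^4\mathbb E[N^2]$.
- *Any channel with $d\ge1$.* Take $v=p_1$ and $p=(1-\tau)p_0+\tau\bar p$, where $\tau=Cm\alpha$ is large enough to make $q_0,\dots,q_m$ pmfs. Then $\|\Delta_j\|\le Cm\alpha^2$, and $\alpha=cn^{-1/4}m^{-1/2}$ suffices. This proves the lower bound in Theorem 2(a).
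- *Regular, depth $\infty$, not invariant.* Use a proper chain of length $m$ with $\alpha=c/m$. The middle term of (9) is zero.

### C. Finite Depth $d\ge2$ under (D)

Use a fixed proper chain of length $m=d$, so that $\Delta_j=0$ for $j<d$. Write $\ell_j=\log^{(j)}n$, and set $\eta=\delta/4$ and $L=\lceil\ell_{d-1}/\eta^2\rceil$. Let the levels be i.i.d. with pmf
$$\pi_1=\frac\eta{\ell_{d-1}},\qquad\pi_j=\ell_{d-j}^{-2}\quad(2\le j\le d),\qquad\pi_j=2^{d-j}n^{-2}\quad(j>d),$$
and with the remaining mass at $0$. Since $\Pr[N_J\ge d]=2n^{-2}$, the second term of (3) vanishes as $n\to\infty$.

The likelihood ratio of $N+e_J$ to $N$ at $v$ is $\frac1L\sum_br(v_b)$, where $r(0)=0$ and $r(j)=\pi_{j-1}/\pi_j$. Note that $\mathbb E[r(N_b)]=1$. Jensen's inequality over the blocks other than $J$ gives
$$\mathbb D(N+e_J\|N)\le\sum_{j\ge0}\pi_j\log\Big(1+\frac{\pi_j}{L\pi_{j+1}}\Big)\le\frac1{L\pi_1}+\sum_{j\ge1}\pi_j\log\frac1{\pi_{j+1}}.$$
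The first term is at most $\eta$. The summand $j=1$ equals $2\eta$. The summands $2\le j<d$ equal $2/\ell_{d-j}\to0$, and the rest total $O(n^{-2}\log n)$.

Thus (D) holds for large $n$, and $\log\mathsf M_1\ge cn/L\ge cn/\ell_{d-1}$.

### D. Schemes under (V)

Let $w=\lceil2/\delta\rceil$. Let $N=\sum_{i=1}^{w'}e_{J_i}$, where $w'$ is uniform on $\{0,\dots,w-1\}$ and the $J_i$ are independent uniform block indices. Adding $e_J$ amounts to replacing $w'$ by $w'+1$. Hence $\mathbb V(N+e_J,N)\le1/w$.

Given a proper chain of length $m\ge1$, take $L=\lceil w^{1+1/m}\rceil$. Then
$$\Pr[N_J\ge m]\le(w/L)^m\le1/w.$$
By (4), $\mathsf C_{\mathbb V}(\delta)\ge c\delta^{1+1/m}$. The choice $m=d$ gives the lower bounds of Theorem 1 for $1\le d<\infty$. The choice $m=1$ gives the direct part of Theorem 2(c).

In case 3 of Definition 3, take $L=1$ and a proper chain of length $w$ with intensity $c/w$. There is no mismatch, and $\mathsf C_{\mathbb V}(\delta)\ge c\delta$.

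For $d=0$, order $\sqrt n$ follows from Subsection B and Pinsker's inequality.

## Appendix C: Converse Proofs under the Divergence Constraint

### A. Reliability Forces Large Weight

Let $\Lambda=\max_{x,s,y}\log\big(\Gamma_Y(y|x,s)/\Gamma_Y(y|0,s)\big)>0$, and define
$$a=\frac{\log\mathsf M_1}{2\Lambda n}.$$
On $\{|X^n|<an\}$, the conditional law of $Y^n$ is at most $e^{\Lambda an}=\sqrt{\mathsf M_1}$ times the law under the input $0^n$. Under the input $0^n$, the decoder finds $W_1$ with probability at most $1/\mathsf M_1$. With $P_{e,1}$ the error probability under $\mathcal H=1$, it follows that
$$\Pr[|X^n|<an]\le P_{e,1}+\mathsf M_1^{-1/2}.\tag{11}$$
We may assume that the right side is at most $1/2$. Then $a\le1$, which is the converse for invariant channels. It remains to bound $a$ in the other cases.

### B. A Sequence of Statistics

Let the channel be regular with $d<\infty$. Rare heavy codewords may dominate the marginals of $X^n$, so we reweight them. Put
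$$\omega=\frac n{|X^n|}\mathbf 1\{|X^n|\ge an\}\le\frac1a,\qquad\beta_i=\mathbb E[\omega\mathbf 1\{X_i\ne0\}],\qquad\mathcal I=\{i:\beta_i\ge1/4\}.$$
By (11), $\frac1n\sum_i\beta_i\ge1/2$, so $\frac1n\sum_{i\in\mathcal I}\beta_i\ge1/4$.

For $i\in\mathcal I$ and $x\ne0$, let $\psi_i(x)=\mathbb E[\omega\mathbf 1\{X_i=x\}]/\beta_i$. For $0\le j\le d$, the functions $g_{j,i}=\beta_i^{j-d}f_j^{\psi_i}$ are uniformly bounded by Lemma 3. Define
$$T_j=\frac1n\sum_{i\in\mathcal I}g_{j,i}(Z_i),\qquad U_j=\frac1n\sum_{i\in\mathcal I}(g_{j,i}A)(S_i),\qquad V_j=\frac1n\sum_{i\in\mathcal I}(g_{j,i}B_{X_i})(S_i).$$
Given the inputs, $T_j$ is a sum of independent terms bounded by $C/n$. Its conditional mean is $U_j$ under $\mathcal H=0$, and $U_j+V_j$ under $\mathcal H=1$.

Since $B_0=0$, we have $|\omega V_j|\le C$. The independence of $X^n$ and $S^n$, together with Lemma 3, gives
$$U_0=0,\qquad\mathbb E[\omega V_j|S^n]=U_{j+1}\quad(j<d),\qquad\mathbb E[\omega V_d|S^n]\ge\tfrac14.\tag{12}$$
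By boundedness, $\omega V_d\ge1/8$ with conditional probability at least some $c_0>0$ that depends only on the channel. Therefore
$$\Pr[V_d\ge a/8\mid S^n]\ge c_0.\tag{13}$$
No covertness constraint has been used so far.

### C. Finite Depth

Write $\mathbb E_{\mathcal H}$ for expectation under $\mathcal H$. Under (D), the Donsker–Varadhan inequality gives, for every function $\phi$ of $Z^n$,
$$\mathbb E_1[\phi]\le\delta+\log\mathbb E_0[e^\phi].\tag{14}$$
Let $u_j=\mathbb E|U_j|+n^{-1/2}$. Then $\mathbb E_0|T_j|\le Cu_j$ and $\mathbb E_1|T_j-V_j|\le Cu_j$. Apply (14) to $\phi=\log(1+|T_j|/u_j)$. Since $\log(1+|V_j|/u_j)\le\phi+|T_j-V_j|/u_j$, Markov's inequality yields
$$\Pr[|V_j|\ge\theta]\le\frac C{\log(1+\theta/u_j)},\qquad\theta>0.\tag{15}$$
Comparing (13) with (15) shows that
$$a\le Cu_d.\tag{16}$$

*Depth $0$.* Here $u_0=n^{-1/2}$, so $a\le Cn^{-1/2}$. This also completes Theorem 2(a).

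*Depth $1$.* Since $U_0=0$, Hoeffding's lemma gives $\mathbb E_0[e^{\sqrt n|T_0|}]\le C$. By Jensen's inequality and (14), $\mathbb E|V_0|\le\mathbb E_1|T_0|\le C/\sqrt n$. Then (12) gives, for every $d\ge1$,
$$u_1\le\frac C{a\sqrt n}.\tag{17}$$
For $d=1$, (16) and (17) imply $a\le Cn^{-1/4}$.

*Depth $d\ge2$.* We may assume $a\ge1/\ell_{d-1}$, where again $\ell_j=\log^{(j)}n$. By (12),
$$\mathbb E|U_{j+1}|\le\mathbb E|\omega V_j|\le\theta/a+C\Pr[|V_j|\ge\theta].$$
Choosing $\theta=\sqrt{u_j}$ in (15) gives
$$u_{j+1}\le n^{-1/2}+\ell_{d-1}\sqrt{u_j}+\frac C{\log(1+u_j^{-1/2})}.\tag{18}$$
By (17), $u_1\le C\ell_1/\sqrt n$, so $u_2\le C/\ell_1$. Suppose that $u_j\le C/\ell_{j-1}$ for some $2\le j<d$. Then (18) gives $u_{j+1}\le C/\ell_j$, because $\ell_{d-1}\le\ell_j=\log\ell_{j-1}$. Hence $u_d\le C/\ell_{d-1}$, and (16) gives $a\le C/\ell_{d-1}$.

### D. Every Channel That Is Not Invariant

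Define $T,U,V$ as in Subsection B, with the functions $f^{\psi_i}$ of Lemma 3(ii) in place of $g_{j,i}$. Then (13) holds for $V$, and $|T|\le C_1$ for a constant $C_1$.

We may assume $a\ge n^{-1/4}$. Put $h=a/24$. By Hoeffding's inequality, $T$ is within $h$ of its conditional mean except with probability $\epsilon_n=o(1/n)$. Thus, for every $\theta$,
$$Q_1[T\ge\theta+h]\ge c_0\Pr[U\ge\theta-h]-\epsilon_n\ge c_0Q_0[T\ge\theta]-2\epsilon_n.$$
By data processing, every event $E$ satisfies $Q_1[E]\log(1/Q_0[E])\le\delta+\log2$. So the numbers $y_j=1/Q_0[T\ge-C_1+jh]$ obey
$$y_0=1,\qquad y_{j+1}\le e^{Cy_j}\quad\text{whenever }y_j\le n.$$
Let $j^*$ be the first index with $y_{j^*}>n$. Since $T\le C_1$, we have $j^*\le C/a$. By induction, $y_j\le\mathrm{tw}(2j+j_0)$ for all $j\le j^*$, where $j_0$ is a constant. Hence $2j^*+j_0\ge\log^*n$, and $a\le C/\log^*n$.

This proves the fourth row of Theorem 1 under (D) and completes Theorem 2(b).

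## Appendix D: Converse Proofs under the Total Variation Constraint

### A. Depth Zero and Infinite Depth

For $d=0$, use the test $\{T_0>a/16\}$. By (13) and Chebyshev's inequality, $\delta\ge c_0-C/(na^2)$. So $a=O(n^{-1/2})$ whenever $\delta<c_0$.

For any channel that is not invariant, let $(\alpha_i,\psi_i)$ describe the pmf of $X_i$. Lemma 3(ii) gives
$$\alpha_i\le\mathbb E_1[f^{\psi_i}(Z_i)]-\mathbb E_0[f^{\psi_i}(Z_i)]\le C\delta.$$
Thus $\mathbb E|X^n|\le C\delta n$, and (11) yields $\mathsf C_{\mathbb V}(\delta)\le C\delta$.

### B. The Limit of a Positive-Rate Code Sequence

Consider an admissible sequence with $\liminf\frac1n\log\mathsf M_1>2\Lambda a$, where $a>0$ is now fixed. By (11), $\Pr[|X^n|\ge an]\to1$. For subsets of $[0,1]$, $|\cdot|$ denotes Lebesgue measure.

The cut norm of a function $g$ on $[0,1]^2$ is $\|g\|_\square=\sup_{E,E'}|\int_{E\times E'}g|$. We use the following compactness theorem [16, Theorems 1.1 and 1.4].

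*Let $\kappa_n$ be measurable maps from $[0,1]^2$ to the pmfs on a fixed finite set. After applying measure-preserving bijections of $[0,1]$, depending on $n$, to each of the two arguments, a subsequence converges componentwise in cut norm to a map of the same kind.*

**Lemma 4.** *There are measurable maps $\xi$ and $\sigma$ from $[0,1]^2$ to the pmfs on $\mathcal X$ and on $\mathcal S$ with the following property. Let $\mu,\nu$ be independent and uniform on $[0,1]$, and put*
$$F_0(t)=A\sigma(t,\nu),\qquad F_1(t)=A_{\xi(t,\mu)}\sigma(t,\nu),\qquad\mathcal A=\{t:\xi(t,\mu)\text{ is active}\}.$$
*Then $|\mathcal A|\ge a$ almost surely, and $\mathbb V(F_1,F_0)\le\delta$ for $F_0,F_1$ viewed as random elements of $L^1([0,1];\mathbb R^{\mathcal Z})$.*

*Proof:* Realize the inputs as $X^n=x^n(\mu)$ and $S^n=s^n(\nu)$. Let $\kappa_n(t,u)$ be the point mass at $(x_{\lceil nt\rceil}(u),s_{\lceil nt\rceil}(u))$. Relabel the arguments and pass to a convergent subsequence, with marginals $\xi_n\to\xi$ and $\sigma_n\to\sigma$. The relabelling preserves the law of the inputs. It assigns to each $t$ a time index $i_n(t)$, and each index occupies measure $1/n$.

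For functions with $|g|,|h|\le1$ we have
$$\mathbb E\Big[\Big(\int g(t,\mu)h(t,\nu)\,dt\Big)^2\Big]\le4\|g\|_\square.\tag{19}$$
Indeed, expand the square using a second variable $t'$, and fix $(t',\nu)$. What remains is the integral of $g(t,\mu)$ against a function of $t$ times a function of $\mu$, both bounded by one.

For an interval $\mathcal J$ with rational endpoints and $z\in\mathcal Z$, consider the warden's statistic $\int_{\mathcal J}\mathbf 1\{Z_{i_n(t)}=z\}\,dt$. Given $(\mu,\nu)$, its variance is at most $1/n$. Under $\mathcal H=1$ its conditional mean is
$$\sum_{x,s}\Gamma_Z(z|x,s)\int_{\mathcal J}\xi_n(t,\mu)(x)\,\sigma_n(t,\nu)(s)\,dt.$$
Applying (19) once to each factor shows that this converges in mean square to $\int_{\mathcal J}F_1(t)(z)\,dt$. The same holds with $F_0$ under $\mathcal H=0$.

These countably many statistics therefore converge jointly in law. Total variation is lower semicontinuous under such convergence, and the limiting integrals generate the Borel $\sigma$-field of $L^1$. Hence $\mathbb V(F_1,F_0)\le\delta$.

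Finally, (19) with $h=1$ shows that $|X^n|/n$ converges in mean square to $\int(1-\xi(t,\mu)(0))\,dt$, which is at most $|\mathcal A|$. ∎

*Converse of Theorem 2(c).* The function $F_0$ takes its values in $\{Aq:q\text{ a pmf}\}$. Since $\delta<1$, with positive probability $F_1$ does so too, almost everywhere. Evaluating at a suitable $t\in\mathcal A$ gives a proper chain of length one. In particular, $\mathsf C_{\mathbb V}(\delta)=0$ when $d=0$.

### C. Random Inputs Cannot Prolong Imitation

For the rest of this appendix, let the channel be regular with $1\le d<\infty$. Put
$$n_0=2(d+1)|\mathcal X|,\qquad c_1=\frac1{2(d+1)n_0^{d+1}}.$$
For a probability law $\lambda$ on the active pmfs, define subsets of $\mathbb R^{\mathcal Z}$ by
$$\mathcal E_0=\mathbb R^{\mathcal Z}\setminus\operatorname{Im}A,\qquad\mathcal E_{j+1}=\mathcal E_j\cup\big\{Aq:\ q\in\mathbb R^{\mathcal S},\ \lambda\{P:A_Pq\in\mathcal E_j\}\ge c_1\big\}.$$
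Informally, $\mathcal E_j$ contains the outputs from which imitation can fail within $j$ steps.

**Lemma 5.** *For every $\lambda$ and every pmf $q$, we have $Aq\in\mathcal E_{d+1}$.*

*Proof:* Call $(P_1,\dots,P_{d+1})$ *consistent* if there are real vectors $q_0=q,q_1,\dots,q_{d+1}$ with $A_{P_j}q_{j-1}=Aq_j$. Let $A^+$ be a left inverse of $A$. Consistency is equivalent to
$$(\mathrm{Id}-AA^+)A_{P_j}A^+A_{P_{j-1}}\cdots A^+A_{P_1}q=0,\qquad1\le j\le d+1.$$
Each equation is linear in every $P_i$ that it contains.

Suppose that $Aq\notin\mathcal E_{d+1}$. Unwinding the definition $d+1$ times shows that an i.i.d. tuple from $\lambda$ is consistent with probability at least $1-(d+1)c_1$.

Draw $d+1$ groups of $n_0$ samples from $\lambda$, and one further sample $P$, all independently. By the union bound, with probability at least $1/2$ every tuple whose $j$-th entry comes from the $j$-th group is consistent.

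Among $n_0+1$ vectors in $\mathbb R^{\mathcal X}$, at most $|\mathcal X|$ lie outside the span of the others. By exchangeability, $P$ lies in the span of every group with probability at least $1-(d+1)|\mathcal X|/(n_0+1)>1/2$.

Both events therefore occur for some realization. By multilinearity, $(P,\dots,P)$ is then consistent. This is a chain of length $d+1$, a contradiction. ∎

Below, $\lambda=\lambda_t$ depends measurably on $t$. By Fubini's theorem and induction, the sets $\{(t,v):v\in\mathcal E_j(t)\}$ are measurable.

### D. Each Instant Is Rarely Active

Let $h(t)=\Pr[t\in\mathcal A]$. Where $h(t)>0$, let $\lambda_t$ be the law of $\xi(t,\mu)$ given $t\in\mathcal A$, and put $b_j(t)=\Pr[F_0(t)\in\mathcal E_j(t)]$. For almost every such $t$,
$$(1-h)b_j+c_1h(b_{j+1}-b_j)\le\Pr[F_1(t)\in\mathcal E_j(t)]\le b_j+\delta.$$
The left inequality uses the independence of $\mu$ and $\nu$, and the fact that $F_1=F_0$ outside $\mathcal A$. The right one follows by applying Lemma 4 to the functional $\int_{\mathcal J}\mathbf 1\{F(t)\in\mathcal E_j(t)\}\,dt$, for arbitrary measurable $\mathcal J\subseteq\{h>0\}$.

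Thus $b_{j+1}\le(1+1/c_1)b_j+\delta/(c_1h)$. Now $b_0=0$, and $b_{d+1}=1$ by Lemma 5. It follows that
$$h(t)\le C\delta\quad\text{a.e.},\qquad\text{and so}\qquad a\le\mathbb E|\mathcal A|\le C\delta.\tag{20}$$

### E. Concluding the Converse

We reweight as in Appendix C. Let
$$\beta(t)=\mathbb E\big[\mathbf 1\{t\in\mathcal A\}/|\mathcal A|\big],\qquad\mathcal I=\{t:\beta(t)\ge1/2\}.$$
Since $\int\beta=1$, we have $\int_{\mathcal I}\beta\ge1/2$. For $t\in\mathcal I$, redefine the sets $\mathcal E_j(t)$ using
$$\lambda_t(\cdot)=\frac1{\beta(t)}\,\mathbb E\big[\mathbf 1\{t\in\mathcal A,\ \xi(t,\mu)\in\cdot\}/|\mathcal A|\big].$$
Set
$$\Phi_j(F)=\big|\{t\in\mathcal I:F(t)\in\mathcal E_j(t)\}\big|,\qquad\Psi_j=\int_{\mathcal I}\beta(t)\mathbf 1\{F_0(t)\in\mathcal E_j(t)\}\,dt.$$
Then $\Phi_j(F_0)\le2\Psi_j$ and $\Psi_0=0$. Lemma 5 gives $\Psi_{d+1}\ge1/2$.

Fix $j\le d$. Write $\Phi=\Phi_j(F_0)$ and $\Phi_j(F_1)=\Phi+\Phi^+-\Phi^-$. Here $\Phi^+$ and $\Phi^-$ measure the instants of $\mathcal I$ that enter and leave $\mathcal E_j(t)$ when $F_0$ is replaced by $F_1$. All such instants lie in $\mathcal A$. By (20) and the definition of $\mathcal E_{j+1}$,
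$$\mathbb E[\Phi^-|\nu]\le C\delta\,\Phi,\qquad\mathbb E\big[\Phi^+/|\mathcal A|\ \big|\ \nu\big]\ge c_1(\Psi_{j+1}-\Psi_j).\tag{21}$$

For $\tau\ge a$, let $\phi(u)=\min\{u,3\tau\}$. By concavity, $\phi(\Phi-\Phi^-)\ge\phi(\Phi)-3\tau\Phi^-/\Phi$, with $0/0=0$. On $\{\Psi_j\le\tau\}$ we have $\Phi\le2\tau$, so adding $\Phi^+$ increases $\phi$ by at least $\min\{\Phi^+,\tau\}$. This is at least $a\Phi^+/|\mathcal A|$, because $\Phi^+\le|\mathcal A|$ and $a\le\min\{\tau,|\mathcal A|\}$. Therefore
$$\phi(\Phi_j(F_1))-\phi(\Phi_j(F_0))\ge\mathbf 1\{\Psi_j\le\tau\}\frac{a\Phi^+}{|\mathcal A|}-3\tau\frac{\Phi^-}\Phi.$$
By Lemma 4, the left side has expectation at most $3\tau\delta$. With (21) we obtain
$$\mathbb E\big[(\Psi_{j+1}-\Psi_j)\mathbf 1\{\Psi_j\le\tau\}\big]\le C\tau\delta/a.\tag{22}$$

Let $\tau_j=a(C_2\delta/a)^j$ for a large constant $C_2$. By (20) we can ensure $\tau_{j+1}\ge2\tau_j$. Markov's inequality and (22) then give
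$$\Pr[\Psi_j\le\tau_j,\ \Psi_{j+1}>\tau_{j+1}]\le\frac{2C}{C_2}\le\frac1{d+2}.$$
A union bound over $j=0,\dots,d$ shows that $\Psi_{d+1}\le\tau_{d+1}$ with positive probability. Thus $1/2\le a(C_2\delta/a)^{d+1}$, that is, $a\le C\delta^{1+1/d}$.

Hence $\mathsf C_{\mathbb V}(\delta)\le C\delta^{1+1/d}$, which completes the proof of Theorem 1. ∎

## Appendix E: Proof of Theorem 3

Let $v$ attain the minimum in (5), and put $f(z)=(B_\psi p-Av)(z)/(Ap)(z)$. The normal equations give
$$fA=0,\qquad fB_\psi p=\sum_z(Ap)(z)f(z)^2=\chi^2(\psi,p).\tag{23}$$
In particular $f$ is uniformly bounded. The identity $fAp=0$ shows that the entries of $v$ sum to zero.

The pairs $(I(p),\mathbb D_Y(\psi,p)^2/\chi^2(\psi,p))$ form a compact connected set in the plane. By the Fenchel–Eggleston theorem, allowing more than two phases does not change (6). Hence $r^\star(R)^2$ is concave and non-increasing, and so it is continuous for $R<R_{\max}$.

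### A. Achievability

By continuity we may assume that the $p_t$ have full support and that $\sum_t\gamma_tI(p_t)>R$. Abbreviate $D_t=\mathbb D_Y(\psi_t,p_t)$ and $\chi_t^2=\chi^2(\psi_t,p_t)$, and let $v_t$ be the minimizer in (5).

Divide the time into phases of lengths $\lfloor\gamma_tn\rfloor$. In phase $t$ use the one-block scheme of Appendix B-B, with an independent level $N_t$, intensity $\alpha_t=\rho_t/\sqrt n$, and pmfs $q_j=p_t+j\alpha_tv_t$. The symbols of User 2 now come from a secret codebook for $W_2$. Given the levels, its entries are drawn independently from these pmfs, so the law of $S^n$ is as before. Both codebooks span both phases.

By (3), (10), and the quadratic expansion of the divergence,
$$\mathbb D(Q_1\|Q_0)\le\frac6w+\frac12\sum_t\gamma_t\rho_t^2\chi_t^2+o(1).$$

The receiver knows the levels and first decodes $W_2$, treating $X^n$ as memoryless noise. Under both hypotheses the mutual information in phase $t$ tends to $I(p_t)$, uniformly in the level. So rate $R$ is reliable.

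Given $S^n$, the information density of User 1 has mean $\alpha_t(D_t+o(1))$ and second moment $O(\alpha_t)$ per symbol, where we average over $S^n$ for fixed levels. Threshold decoding and Chebyshev's inequality then allow
$$\log\mathsf M_1=(1-o(1))\sqrt n\sum_t\gamma_t\rho_tD_t.$$
Choose $\rho_t$ proportional to $D_t/\chi_t^2$, with $\frac12\sum_t\gamma_t\rho_t^2\chi_t^2=\delta-7/w$. Letting $w\to\infty$ gives (6).

### B. Converse

Let $p_i$ be the pmf of $S_i$, and let $(\alpha_i,\psi_i)$ describe the pmf of $X_i$. Define $f_i$, $D_i$ and $\chi_i^2$ accordingly. For small $\eta>0$, put $\theta_i=\min\{\alpha_i,\eta\}$.

Since $f_iA=0$, conditioning on $S^n$ gives
$$\mathbb E_0\Big[\prod_i\big(1+\theta_if_i(Z_i)\big)\Big]=1,$$
whatever the law of $S^n$. This product is an e-variable in the sense of [17].

Under $\mathcal H=1$, $Z_i$ has pmf $(A+\alpha_iB_{\psi_i})p_i$. Use (14), (23), and the bound $\log(1+u)\ge u-u^2/2-|u|^3$ for $|u|\le1/2$. Since $\chi^2$ is bounded away from zero,
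$$\delta\ge\sum_i\Big(\theta_i\alpha_i\chi_i^2-\tfrac12\theta_i^2\chi_i^2-C\theta_i^2\alpha_i\Big)\ge\frac{1-C\eta}2\sum_i\theta_i\alpha_i\chi_i^2.$$
Hence $\sum_{i:\alpha_i>\eta}\alpha_i\le C/\eta$ and $\sum_{i:\alpha_i\le\eta}\alpha_i^2\chi_i^2\le2\delta/(1-C\eta)$.

Using $\Gamma_Y(\cdot|0,S_i)$ as a reference output law gives $\mathbb I(W_1;Y^n|K_1,K_2,W_2)\le\sum_i\alpha_iD_i$. By Fano's inequality and the Cauchy–Schwarz inequality,
$$(1-o(1))\log\mathsf M_1\le\Big(\frac{2\delta}{1-C\eta}\sum_i\frac{D_i^2}{\chi_i^2}\Big)^{1/2}+\frac C\eta.$$
Fano's inequality under $\mathcal H=0$ gives $\frac1n\sum_iI(p_i)\ge R-o(1)$. Therefore $\frac2n\sum_iD_i^2/\chi_i^2\le r^\star(R)^2+o(1)$. Divide by $\sqrt{n\delta}$, let $n\to\infty$, and then let $\eta\to0$. ∎
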